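\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\cP{\mathcal P}
\def\pp{\mathfrak p}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\QF}{QF}
\DeclareMathOperator{\trdeg}{trdeg}
\let\epsilon\varepsilon
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Valuation semigroups under Henselization and completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be an algebraic function field of dimension $d$ over an algebraically closed field $k$. A nontrivial valuation $\phi$ of $K/k$ is \emph{rational} if its residue field is $k$. If $\phi$ dominates a local $k$-algebra $T\subset K$, the values of the nonzero elements of $T$ form a semigroup $S^T(\phi)$. It is the set of degrees of Teissier's graded ring ${\rm gr}_\phi(T)$ \cite{T1}. The nonzero homogeneous components of this ring are one dimensional, so an inclusion of such graded rings is an equality exactly when the semigroups agree.

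The valuation extends uniquely to the Henselization $T^h$ modulo a minimal prime, without change of value group \cite[Theorem 1]{FT}. We write $S^{T^h}(\phi)$ for the resulting semigroup. For Noetherian $T$, an \emph{extension of $\phi$ to $\hat T$} is a prime $\pp\subset \hat T$ with $\pp\cap T=(0)$, together with a valuation $\hat\phi$ which extends $\phi$ and dominates $\hat T/\pp$. For any such extension,
\begin{equation}\label{incl}
S^T(\phi)\subset S^{T^h}(\phi)\subset S^{\hat T/\pp}(\hat\phi).
\end{equation}

We ask whether these inclusions can be made into equalities by blowing up. A local domain is \emph{algebraic} if it is essentially of finite type over $k$. In the following questions, $R$ is an algebraic local ring with quotient field $K$ which is dominated by $\phi$, and $T$ ranges over the algebraic local rings in $K$ which dominate $R$ and are dominated by $\phi$.

\begin{Question}\label{Q1}
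Is $S^T(\phi)=S^{\hat T/\pp}(\hat\phi)$ for some $T$ and some extension to $\hat T$?
\end{Question}

\begin{Question}\label{Q2}
Is $S^T(\phi)=S^{T^h}(\phi)$ for some $T$?
\end{Question}

Both answers are positive in rank one \cite[Lemma 1.2]{C} and for Abhyankar valuations (\cite{KK}, \cite[Section 7]{T2}). Cutkosky posed these two questions for regular $T$, not necessarily algebraic. He constructed a valuation of rank two on $k(t,x,y)$, with a value group which is not finitely generated, for which both equalities fail on every regular $T$ \cite[Theorems 1.5 and 1.6]{C}. His result on the completion is deduced from the one on the Henselization, so it leaves the second inclusion of (\ref{incl}) undecided.

\begin{Question}\label{Q3}
Is $S^{T^h}(\phi)=S^{\hat T/\pp}(\hat\phi)$ for some $T$ and some extension to $\hat T$?
\end{Question}

The weaker problem of preserving only the value group is Teissier's conjecture; see \cite{GAST} and \cite[Problem B]{T3}.

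In this paper we determine, in all dimensions and characteristics, the numerical invariants of $\phi$ for which each of the three questions can have a negative answer. Let
$\Phi=\Phi_0\supset\Phi_1\supset\cdots\supset\Phi_r=0$
be the convex subgroups of the value group. Let $\nu_i$ be the coarsening of $\phi$ with group $\Phi/\Phi_i$, and $k_i$ its residue field. Writing $\rr$ for rational rank, set
$$
\delta_i=\trdeg_kk_{i-1}-\trdeg_kk_i-\rr(\Phi_{i-1}/\Phi_i)\qquad(1\le i\le r).
$$
Then $\delta_i\ge0$ and $d=\rr\Phi+\sum\delta_i$. If $\delta_1=\cdots=\delta_i=0$, then $\Phi/\Phi_i$ and $k_i/k$ are finitely generated \cite[Corollary 2.2]{KK}. Accordingly, a \emph{type} $(\Phi;\delta_1,\ldots,\delta_r)$ of dimension $d$ consists of an ordered abelian group $\Phi$ of rank $r\ge 1$ and integers $\delta_i\ge 0$, such that $d=\rr\Phi+\sum\delta_i$ and $\Phi/\Phi_i$ is finitely generated whenever $\delta_1=\cdots=\delta_i=0$.

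Our negative results allow singular rings and finite extensions of $K$. A \emph{model} of $\phi$ is a Noetherian local domain $T$ with $k\subset T\subset L$, where $L$ is a finite extension of $K$, together with an extension of $\phi$ to $L$ which dominates $T$. We denote this extension by $\phi$ again.

\begin{Theorem}\label{ThmH}
Fix a type of dimension $d$ with $\delta_i>0$ for some $i<r$. Let $R$ be a regular algebraic local ring of dimension $d$ with residue field $k$. Then $R$ is dominated by a rational valuation $\phi$ of its quotient field, of the given type, such that
$$
S^{R^h}(\phi)\not\subset S^T(\phi)
$$
for every algebraic model $T$ of $\phi$. If only one $\delta_i$ is nonzero, this holds for every model $T$ of $\phi$.
\end{Theorem}

\begin{Theorem}\label{ThmC}
Fix a type of dimension $d$ with at least two nonzero $\delta_i$, and let $R$ be as in Theorem \ref{ThmH}. Then $R$ is dominated by a rational valuation $\phi$ of its quotient field, of the given type, such that
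$$
S^{\hat R/\pp}(\hat\phi)\not\subset S^{T^h}(\phi)
$$
for every extension of $\phi$ to $\hat R$ and every algebraic model $T$ of $\phi$.
\end{Theorem}

The hypotheses on the type cannot be weakened.

\begin{Theorem}\label{ThmP}
Let $\phi$ be a rational valuation. If at most one $\delta_i$ is nonzero, then Question \ref{Q3} has a positive answer. If $\delta_i=0$ for all $i<r$, then so do Questions \ref{Q1} and \ref{Q2}. In both statements, $T$ can be chosen regular if $k$ has characteristic zero, if $d\le3$, or if all the $\delta_i$ vanish.
\end{Theorem}

\begin{Corollary}\label{Cor}
Let $\Phi\ne0$ be an ordered abelian group with $\rr\Phi\le d$. Consider all rational valuations with value group $\Phi$ on function fields of dimension $d$ over $k$.
\begin{enumerate}
\item[1)] Question \ref{Q1} has a positive answer for all of them if and only if $\Phi$ has rank one or $\rr\Phi=d$. The same is true of Question \ref{Q2}.
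\item[2)] Question \ref{Q3} has a positive answer for all of them if and only if $\Phi$ has rank one or $\rr\Phi\ge d-1$.
\end{enumerate}
\end{Corollary}

Already for $d=3$, Theorem \ref{ThmH} strengthens the theorems of \cite{C}. The value group may be $\ZZ^2$, and no Noetherian local ring in any finite extension of $K$ attains all the values of the one ring $R^h$. It also follows that $S^{T^h}(\phi)$ is not a finitely generated $S^T(\phi)$-module when $T$ dominates $R$ (Remark \ref{RemFG}). By Theorem \ref{ThmP}, Henselization is the only obstruction in dimension three. Theorem \ref{ThmC} gives a second obstruction, which begins in dimension four and can occur when Question \ref{Q2} has a positive answer (Remark \ref{RemZ}). We do not decide whether Theorem \ref{ThmH} holds for nonalgebraic models when several $\delta_i$ are nonzero.

The roots of $1+t$ of growing prime order in our construction are taken from \cite{C}. Semigroups whose lower coordinates decrease very rapidly appear in \cite[Section 2]{CT}. We work with generalized power series in place of generating sequences. Their use for prescribing value groups is classical (see \cite{Ku}). The rings of Section \ref{SecRings} are variants of those of Rayner \cite{Ra} and Saavedra \cite{Sa}, and the ideal $H$ of Section \ref{SecHens} is modeled on the implicit ideals of \cite{GAST}.

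\section{Notation}

We write $\NN$ and $\ZZ_+$ for the nonnegative and the positive integers, $m_T$ for the maximal ideal of a local ring $T$, and $\QF(T)$ for the quotient field of a domain. The letter $p$ denotes the characteristic of $k$ when it is positive. The valuation ring of $\phi$ is $V_\phi$, and $\Phi_\QQ=\Phi\otimes\QQ$. The ideals $\cP_\gamma(T)$ and $\cP^+_\gamma(T)$ consist of the elements of value $\ge\gamma$ and $>\gamma$. We use Abhyankar's inequality \cite{Ab}: a valuation of $\QF(T)$ which dominates a Noetherian local domain $T$ has rational rank at most $\dim T$.

The extension of $\phi$ to $T^h$ is induced by the map $T^h\to V_\phi^h$. By the universal property of Henselization, if $T$ lies in a Henselian local domain $W$ dominated by an extension of $\phi$, then $S^{T^h}(\phi)\subset S^W(\phi)$.

To \emph{enlarge} a model is to adjoin finitely many elements of nonnegative value and localize at the center of $\phi$.

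\begin{Lemma}\label{LemSep}
For each model $T$ there are $J\in\ZZ_+$ and a model $T_1$, algebraic if $T$ is, such that $\QF(T_1)$ is a finite separable extension of $K$,
$J\cdot S^T(\phi)\subset S^{T_1}(\phi)$ and $J\cdot S^{T^h}(\phi)\subset S^{T_1^h}(\phi)$.
\end{Lemma}

\begin{proof}
Let $L_s$ be the separable closure of $K$ in $L$. Take $J=1$ in characteristic zero, and otherwise a power of $p$ with $L^J\subset L_s$. Since $k$ is perfect, the ring of $J$-th powers of elements of $T$ is a model. Enlarge it to have quotient field $L_s$.
\end{proof}

\section{Construction of rings of generalized power series}\label{SecRings}

In this section and the next, we fix a type with $r\ge2$ and $q:=\delta_1>0$. We treat two cases together, which lead to Theorems \ref{ThmH} and \ref{ThmC} respectively. In \emph{Case H} we put $j=2$. In \emph{Case C} we are given $j\ge 2$ with $\delta_j>0$.

Choose a finitely generated subgroup $\Lambda\subset\Phi$ which spans $\Phi_\QQ$. In characteristic $p$ we also require $\Phi=\Lambda+p\Phi$, which is possible because $\Phi/p\Phi$ is finite. For each $i$, choose positive elements of $\Lambda\cap\Phi_{i-1}$ which give a basis modulo $\Lambda\cap\Phi_i$, and let $G_i$ be their $\QQ$-span. Then $\Phi_\QQ=G_1\times\cdots\times G_r$ with the lexicographic order. We embed the ordered group $G_i$ in $\RR$ so that its first basis element is $1$. For $\gamma\in\Phi_\QQ$ set $|\gamma|=\sum|\gamma_i|$.

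Let $\Omega_i$ be the field of series over $k$ with well ordered support in $G_i\times\cdots\times G_r$, and let $\Omega_{r+1}=k$. These fields are algebraically closed. Let $\phi$ be the natural valuation of $\Omega=\Omega_1$, and $\nu$ its first coordinate. If $z_i$ is the monomial with exponent $1\in G_i$, then the elements of $\Omega_i$ are the series $\sum_{\beta\in G_i}a_\beta z_i^\beta$ with $a_\beta\in\Omega_{i+1}$ and well ordered support. Put
$$
x=z_1,\qquad t=z_j,\qquad \tau=\phi(t).
$$

The \emph{variables of level $i$} are the monomials whose exponents are the chosen basis of $G_i$, together with, if $i\ge2$, a choice of $\delta_i$ elements of $z_ik[[z_i]]$ algebraically independent over $k(z_i)$. They are algebraically independent over $k$. They remain so over $\Omega_{i+1}$, since their coefficients lie in $k$. Let $E_i$ be the field generated over $k$ by the variables of level $\ge i$, and let $E=E_1$. The series in $E_i$ have coefficients in $E_{i+1}$, so the residue field of $\nu_i$ on $E$ is $E_{i+1}$.

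An \emph{exhaustion} in $\Omega_i$ is an increasing sequence $(O^i_\lambda)_{\lambda\in\ZZ_+}$ of Henselian local $k$-subalgebras of $\Omega_i$, dominated by $\phi$, with the following two properties.
\begin{enumerate}
\item[a)] Each $O^i_\lambda$ contains the variables of level $\ge i$ and all $z_i^\kappa$ with $\kappa\in\QQ_{\ge0}$. In characteristic $p$ it is closed under $p$-th roots.
\item[b)] The union is the valuation ring of $\phi$ on an algebraically closed subfield of $\Omega_i$.
\end{enumerate}

We first define $O^j_\lambda$. In Case H it is the valuation ring of $\Omega_2$, for every $\lambda$. In Case C, let $s=\sum_{l\ge1}c_lt^l$ be one of the $\delta_j$ chosen series, and put
$$
s_\lambda=\sum_{l\ge\lambda}c_lt^{l-\lambda}.
$$
Let $F'\subset \Omega_j$ be the algebraic closure of the field generated by the variables of level $\ge j$ other than $s$, and let $V'$ be its valuation ring. Let $F''\subset\Omega_j$ be the algebraic closure of $F'(s)$. Define $O^j_\lambda$ to be the localization, at the center of $\phi$, of the integral closure of $V'[s_\lambda]$ in $F''$.

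In both cases, for $i<j$ let $O^i_\lambda$ be the set of series $\sum_{\beta\ge0}a_\beta z_i^\beta\in\Omega_i$ such that, for each $\beta$,
\begin{equation}\label{defO}
z_{i+1}^\kappa a_\beta\in O^{i+1}_\lambda\quad\mbox{for some rational $\kappa$ with }0\le\kappa\le\lambda\beta.
\end{equation}

\begin{Lemma}\label{LemExh}
For $1\le i\le j$, the rings $O^i_\lambda$ form an exhaustion.
\end{Lemma}

\begin{proof}
For $i=j$ only Case C needs proof. The rings increase because $s_\lambda=c_\lambda+ts_{\lambda+1}$. They are normal with algebraically closed quotient field, so they are Henselian and satisfy a). If $c\in F'$ and $\lambda\tau>\phi(s-c)$, then $s-c=c'(1+c''s_\lambda)$ with $c'\in F'$ and $c''\in m_{V'}$. Factoring rational functions in $s$, we see that $\bigcup O^j_\lambda$ contains the valuation ring of $F'(s)$. It is normal, local and dominated by $\phi$, so it is the valuation ring of $F''$.

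Now let $i<j$, and assume the lemma for $i+1$. Condition (\ref{defO}) is preserved by sums, products, $p$-th roots and $z_i$-adic limits. The series with $a_0=0$ form an ideal of topologically nilpotent elements, with quotient $O^{i+1}_\lambda$. Geometric series and Newton's method therefore show that $O^i_\lambda$ is local and Henselian. Property a) is clear.

For b), let $D=\QF(\bigcup O^{i+1}_\lambda)$. Let $D'$ be the set of $\sum a_\beta z_i^\beta\in\Omega_i$ for which there is $\lambda$ with
$$
z_{i+1}^{\lambda\lceil|\beta|\rceil+\lambda}a_\beta\in O^{i+1}_\lambda\quad\mbox{for all }\beta.
$$
This set is stable under addition and under multiplication by $az_i^\beta$ with $a\in D$. The positive exponents of a series are bounded away from zero, so the elements of $D'$ of nonnegative value are exactly those of $\bigcup O^i_\lambda$. Every nonzero element of $D'$ is thus its initial term times a unit of this union. Hence $D'$ is a field with valuation ring $\bigcup O^i_\lambda$. It is Henselian and perfect, with divisible value group and residue field $k$.

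By Ostrowski's lemma, $D'$ is algebraically closed in characteristic zero, and in characteristic $p$ its finite extensions have $p$-power degree. In the latter case it suffices, as in \cite{Ra}, to solve $X^p-X=f$ for $f\in D'$. Split $f=f_-+f_0+f_+$ according to the sign of the exponent of $z_i$. The equation for $f_0$ is solved in $D$, and that for $f_+$ by Hensel's lemma. For $f_-$ take $\sum_{l\ge1}f_-^{1/p^l}$. This lies in $\Omega_i$, because only finitely many summands have a term below any given negative exponent. All coefficients of $f_-$ lie in one module $z_{i+1}^{-N}O^{i+1}_\lambda$, and this module is closed under $p$-th roots. So the solution lies in $D'$.
\end{proof}

Write $O_\lambda=O^1_\lambda$, $O=\bigcup O_\lambda$ and $F=\QF(O)$. The field $F$ is algebraically closed and contains $E$. Each $O_\lambda$ is closed in the $\nu$-adic topology. Define a linear form on $\Phi_\QQ$ by
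$$
w_\lambda(\gamma)=\sum_{i=1}^j\lambda^{j-i}\gamma_i.
$$

\begin{Lemma}\label{LemW}
If $\psi\in k[[t]]$ and $0\ne g\in O_\lambda[\psi]$, then $w_\lambda(\phi(g))\ge0$.
\end{Lemma}

\begin{proof}
The series supported in $\{w_\lambda\ge0\}$ form a ring containing $k[[t]]$ and $O^j_\lambda$. For $i<j$ and $\kappa\le\lambda\beta$, this ring contains $z_i^\beta z_{i+1}^{-\kappa}$. By descending induction, every element of $O^i_\lambda$ is supported in this half space.
\end{proof}

\begin{Lemma}\label{LemGauss}
In Case C, let $A\in\ZZ_+$ and $\psi=s_{\lambda+A}$. If $Q\in\Omega[X]$ and $t^A(X-\psi)Q\in O_\lambda[X]$, then $Q\in O_\lambda[X]$.
\end{Lemma}

\begin{proof}
We prove this for $\Omega_i$ and $O^i_\lambda$ by descending induction. The step from $i+1$ to $i$ follows by applying (\ref{defO}) to each coefficient of $z_i^\beta$. So let $i=j$. After multiplying by a unit, we may assume that the product has coefficients integral over $V'[s_\lambda]$.

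We have $t^A(X-\psi)=t^AX-(s_\lambda-c)$ with $c\in k[t]$. Division in descending powers of $X$ shows that the coefficients of $Q$ are integral over $F'[s_\lambda]$. Let $V^*$ be the Gauss valuation ring, that is, the localization of $V'[s_\lambda]$ at $m_{V'}V'[s_\lambda]$. Since $s_\lambda-c$ is a unit in $V^*$, division in ascending powers shows that the coefficients of $Q$ are integral over $V^*$. Their minimal polynomials over $F'(s)$ therefore have coefficients in $F'[s_\lambda]\cap V^*=V'[s_\lambda]$.
\end{proof}

\section{Construction of valuations with larger semigroups on the Henselization and completion}\label{SecVal}

We define inductively vectors $y^{(n)}\in\Omega^q$ and strictly increasing sequences of integers $\lambda_n$ and $N_n$, starting from $y^{(1)}=0$ and $\lambda_1=N_1=1$. The components of $y^{(n)}$ will be algebraic over $E$, be supported in $\Phi$, and have positive $\nu$-value. Enumerate $\Phi=\{\eta_1,\eta_2,\ldots\}$.

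Suppose that $y^{(n)}$, $\lambda=\lambda_n$ and $N_n$ are defined. The quantities $a,h,c,m,e,M,A,\psi$ below all depend on $n$. Let $a=y_1^{(n)}$. Let $h$ be the minimal polynomial of $a$ over $E$, scaled so that its coefficients are polynomials in the variables. Write
$$
h(a+Y)=cY^m+\mbox{terms of higher degree},\qquad c\ne0.
$$
Here $m=1$ in characteristic zero, and $m$ is a power of $p$ otherwise. All coefficients have nonnegative value. So in any valued extension of $E(a)$,
\begin{equation}\label{hval}
\phi(h(a+\epsilon))=\phi(c)+m\phi(\epsilon)\quad\mbox{whenever }\phi(\epsilon)>\phi(c).
\end{equation}
Choose an integer $e>\max(N_n,|\phi(c)|)$, and put
$$
M=4men^{q+1},\qquad A=\lambda^jM+1,
$$
$$
Z_n=\{\gamma-A'\tau\mid\gamma\in\Phi_\QQ,\ |\gamma|\le M,\ A'\in\ZZ,\ A'\ge A\}.
$$
Each element of $Z_n$ has first coordinate at most $M$, and $w_\lambda$ is negative on $Z_n$. Lemma \ref{LemW} gives
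\begin{equation}\label{avoid}
\phi(g)\notin Z_n\quad\mbox{if }0\ne g\in O_{\lambda_n}[\psi]\mbox{ with }\psi\in k[[t]].
\end{equation}

The difference $y^{(n+1)}-y^{(n)}$ is chosen according to $n$ modulo $3$.
\begin{enumerate}
\item[(0)] If $n=3i$, choose $\gamma\in\Phi$ with first coordinate greater than $e$ and $\phi(c)+m\gamma\in\eta_i+\Lambda$. This is possible since $\Phi=\Lambda+m\Phi$ and $\phi(x)\in\Lambda$. The difference is $(z^\gamma,0,\ldots,0)$, where $z^\gamma$ is the monomial with exponent $\gamma$.
\item[(1)] If $n\equiv1$, the difference is $t^{-A}(x^{en},x^{en^2},\ldots,x^{en^q})$.
\item[(2)] If $n\equiv2$, the difference is $(x^e(\psi+t^{-A}x),0,\ldots,0)$. In Case C, $\psi=s_{\lambda+A}$. In Case H, $\psi=(1+t)^{1/\ell}\in1+tk[[t]]$, where $\ell$ is a prime, nonzero in $k$, with $\ell>M[E(y^{(n)}):E]$.
\end{enumerate}
Take $N_{n+1}$ larger than $M+n$ and than the $\nu$-values of the nonzero components of the difference. Take $\lambda_{n+1}>\lambda_n$ such that $(y^{(n+1)}-y^{(n)})/x^n$ has components in $O_{\lambda_{n+1}}$. This is possible because these components lie in $F$ and have positive value.

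The sequence $y^{(n)}$ converges to a vector $y$ supported in $\Phi$, with $\nu(y_i-y_i^{(n)})>N_n\ge n$. Let $K=E(y)$. Let $T_0$ be the localization, at the center of $\phi$, of the $k$-algebra generated by the variables and $y_1,\ldots,y_q$. Put
$$
u^{(n)}=\frac{y-y^{(n)}}{x^n},\qquad
W_n=\{G(u^{(n)})\mid G\in O_{\lambda_n}[[U]]\},
$$
where $U=(U_1,\ldots,U_q)$ and the series converge $\nu$-adically. For $n>n_0$,
\begin{equation}\label{shift}
u^{(n_0)}=b+x^{n-n_0}u^{(n)},\quad\mbox{where } b=\frac{y^{(n)}-y^{(n_0)}}{x^{n_0}}\in O_{\lambda_n}^q\mbox{ and }\nu(b_i)>0.
\end{equation}
Thus $W_{n_0}\subset W_n$. Each $W_n$ is a Henselian local ring dominated by $\phi$.

\begin{Lemma}\label{LemInj}
The evaluation maps $O_{\lambda_n}[[U]]\to W_n$ are isomorphisms. The ring $T_0$ is regular of dimension $d$, and $\phi|K$ is a rational valuation of the given type.
\end{Lemma}

\begin{proof}
We use Liouville's method. Suppose that $0\ne G\in O_{\lambda_{n_0}}[[U]]$ vanishes at $u^{(n_0)}$. Write $G(u^{(n_0)}+Y)=\sum g_\alpha Y^\alpha$. This series is nonzero, $g_0=0$, and $\nu(g_\alpha)\ge0$ for all $\alpha$. Let $\alpha$ be the least exponent which occurs, comparing first $\alpha_q$, then $\alpha_{q-1}$, and so on. Put $|\alpha|=\sum\alpha_i\ge 1$.

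Take a large $n\equiv1$ and substitute $Y=(y^{(n)}-y)/x^{n_0}$. By (\ref{shift}) the sum is $G(b)\in O_{\lambda_n}$. We have $\phi(Y_i)=(en^i-n_0)\phi(x)-A\tau$. If $\alpha'\ne\alpha$ occurs, and $i$ is the largest index at which they differ, then
$$
\nu(Y^{\alpha'})-\nu(Y^\alpha)\ge en^i-n_0-|\alpha|en^{i-1}\ge n-|\alpha|-n_0>\nu(g_\alpha).
$$
So $\phi(G(b))=\phi(g_\alpha Y^\alpha)=\gamma-|\alpha|A\tau$, where $|\gamma|\le|\phi(g_\alpha)|+|\alpha|en^q\le M$. This contradicts (\ref{avoid}).

In particular, $y_1,\ldots,y_q$ are algebraically independent over $E$, so $T_0$ is the local ring of affine $d$-space at the origin. The value group of $K$ lies between $\Lambda$ and $\Phi$. For $n=3i$, formula (\ref{hval}) gives $\phi(h(y_1))\in\eta_i+\Lambda$, so the value group is $\Phi$. Every element of $K$ is a limit of elements algebraic over $E$. Hence $k_i$ is algebraic over $E_{i+1}$ for $i\ge1$, and the numbers $\delta_i$ are the prescribed ones.
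\end{proof}

\begin{Lemma}\label{LemCont}
Suppose that $T\subset\Omega$ is an algebraic local ring dominated by $\phi$, and that $\QF(T)$ is finite and separable over $K$. Then $T\subset W_n$ for all large $n$.
\end{Lemma}

\begin{proof}
Let $W=\bigcup W_n$, a Henselian local ring containing $O$. Suppose that $0\ne g=G(u^{(n_0)})$ and $n>n_0+\nu(g)$. By (\ref{shift}), $g\in G(b)+x^{n-n_0}W_n$, where $G(b)\in O$ and $\nu(G(b))=\nu(g)$. Since $x^{n-n_0}/G(b)\in m_O$, the element $g$ is $G(b)$ times a unit of $W$. Therefore $W$ is the valuation ring of $\phi$ on $\QF(W)$, and $F$ is dense in $\QF(W)$.

The closure of $F$ in $\Omega$ is the completion of an algebraically closed field for a rank one valuation, so it is algebraically closed. Any element separable algebraic over $\QF(W)$ is thus a limit of elements of $F$. By Krasner's lemma \cite[Section 4.1]{EP}, it lies in the Henselian field $\QF(W)$. As $K\subset \QF(W)$, we get $T\subset W$. Finally, $T$ is the localization at the center of $\phi$ of a finitely generated $k$-algebra, so it lies in some $W_n$.
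\end{proof}

\begin{Proposition}\label{PropKey}
Let $n\equiv2\pmod 3$ and $0\ne g\in W_n$. In Case H assume also that $[K(g):K]\le n$. Then $\phi(g)\notin Z_n$.
\end{Proposition}

\begin{proof}
We may assume $\nu(g)\le M$. Put $\lambda=\lambda_n$ and $\epsilon=\psi+t^{-A}x$. Write $g=G(u^{(n)})$, let $g_i$ be the coefficient of $U_1^i$ in $G$, and set
$$
P(X)=\sum_{i=0}^Mg_ix^{i(e-n)}X^i\in O_\lambda[X].
$$
The vector $u^{(n)}$ differs from $(x^{e-n}\epsilon,0,\ldots,0)$ by terms of $\nu$-value greater than $M$, and $e>n$. Thus $\phi(g)=\phi(P(\epsilon))$. By (\ref{avoid}), it suffices to show that the initial term of $P(\epsilon)$, as a series in $x$, lies in $O_\lambda[\psi]$. For $Q\in\Omega[X]$, let $Q_\beta\in x^\beta\Omega_2[X]$ denote its part of degree $\beta$ in $x$. Note that $P_\beta\in O_\lambda[X]$ for all $\beta$.

\emph{Case H.} By Lemma \ref{LemInj} we may regard $W_n$ as a subring of $F[[U]]$, with $y=y^{(n)}+x^nU$. The automorphisms of $F$ over $E(y^{(n)})$ act on coefficients and fix $K$. So $G$ has at most $n$ conjugates under them. Since $F$ is algebraically closed, the field $L'$ generated over $E(y^{(n)})$ by the coefficients of $G$ is algebraic over $E(y^{(n)})$, of separable degree at most $n$.

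The residue field $k'\subset\Omega_2$ of $\nu$ on $L'$ thus has separable degree less than $\ell$ over $E_2$. The separable polynomial $X^\ell-(1+t)$ is irreducible over $E_2$, so it has no root in $k'$. As $\ell$ is prime, it is irreducible over $k'$.

Let $\beta$ be the least $\nu$-value of a coefficient of $P$. Then $P_\beta$ is a scalar multiple of a nonzero polynomial over $k'$ of degree at most $M<\ell$. Hence $P_\beta(\psi)\ne0$, and this is the initial term of $P(\epsilon)$.

\emph{Case C.} Dividing by $t^A(X-\epsilon)$, write
$$
P(X)-P(\epsilon)=\bigl(t^A(X-\psi)-x\bigr)Q(X).
$$
The coefficients of $Q$ have nonnegative $\nu$-value. Let $\beta=\nu(P(\epsilon))$. For $\beta'<\beta$ we have
$$
t^A(X-\psi)Q_{\beta'}=P_{\beta'}+xQ_{\beta'-1}.
$$
Lemma \ref{LemGauss} and induction on $\lfloor\beta'\rfloor$ give $Q_{\beta'}\in O_\lambda[X]$ for all $\beta'<\beta$. Now take the part of degree $\beta$ and put $X=\psi$. The initial term of $P(\epsilon)$ is $P_\beta(\psi)+xQ_{\beta-1}(\psi)$, which lies in $O_\lambda[\psi]$.
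\end{proof}

\begin{Proposition}\label{PropNew}
Let $T$ be an algebraic model of $\phi|K$.
\begin{enumerate}
\item[1)] In Case H, $S^{T_0^h}(\phi)\not\subset S^T(\phi)$.
\item[2)] In Case C, for every extension of $\phi$ to $\hat T_0$, the set $S^{\hat T_0/\pp}(\hat\phi)\setminus S^{T^h}(\phi)$ contains a value which is bounded above by an element of $\Phi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Take $J$ and $T_1$ as in Lemma \ref{LemSep}. The extensions of $\phi$ to an algebraic closure of $K$ are conjugate, so we may assume that $T_1\subset\Omega$ with the induced valuation. Let $n\equiv2$ be large, and put $\lambda=\lambda_n$. By Lemma \ref{LemCont}, $T_1\subset W_n$. By Proposition \ref{PropKey}, $Z_n$ is disjoint from $J\cdot S^T(\phi)$ in Case H. In Case C it is disjoint from $J\cdot S^{T^h}(\phi)$, since $W_n$ is Henselian. We have
\begin{equation}\label{tail}
y_1=a+x^e(\psi+t^{-A}x)+\sigma,\qquad\nu(\sigma)>M.
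\end{equation}

1) Here $\psi\in T_0^h$, so $\theta=h(y_1-x^e\psi)\in T_0^h$. By (\ref{hval}) and (\ref{tail}),
$$
\phi(\theta)=\phi(c)+m(e+1)\phi(x)-mA\tau.
$$
For $n\ge J$ we get $J\phi(\theta)\in Z_n$, and so $\phi(\theta)\notin S^T(\phi)$.

2) In $\hat T_0$, the elements $s$ and $t$ are part of a regular system of parameters. Form the power series $\tilde s=\sum c_lt^l$ and $\tilde\psi=\sum_{l\ge\lambda+A}c_lt^{l-\lambda-A}$ in $\hat T_0$. Let $\zeta$ be the class of $s-\tilde s$ in $\hat T_0/\pp$. It does not depend on $n$, and $\psi-\tilde\psi=t^{-\lambda-A}\zeta$.

If $\hat\phi(\zeta)<\phi(x^2)$ and $\hat\phi(\zeta)\notin\Phi_\QQ$, then $\hat\phi(\zeta)$ is the required value. So assume otherwise, allowing $\zeta=0$. Since $\lambda_n$ is strictly increasing, $\hat\phi(\zeta)\ne\phi(t^\lambda x)$ for large $n$.

Extend $\hat\phi$ to an algebraic closure of $\QF(\hat T_0/\pp)$, and embed $K(a)$ in it over $K$, preserving values. By (\ref{tail}), $y_1-x^e\tilde\psi=a+\epsilon$, where
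$$
\epsilon=x^et^{-\lambda-A}(\zeta+t^\lambda x)+\sigma.
$$
If $\hat\phi(\zeta)>\phi(t^\lambda x)$, then $\hat\phi(\epsilon)=(e+1)\phi(x)-A\tau$. Otherwise $\hat\phi(\zeta)\in\Phi_\QQ$, we may assume $|\hat\phi(\zeta)|\le n$, and
$$
\hat\phi(\epsilon)=e\phi(x)+\hat\phi(\zeta)-(\lambda+A)\tau.
$$
In both cases (\ref{hval}) applies to $\theta=h(y_1-x^e\tilde\psi)\in\hat T_0/\pp$. Since $J(e+m(e+n))\le M$ for $n\ge J$, we obtain $J\hat\phi(\theta)\in Z_n$. Thus $\hat\phi(\theta)\in\Phi_\QQ\setminus S^{T^h}(\phi)$.
\end{proof}

\section{Extensions to the completion which preserve the semigroup}\label{SecHens}

Let $B$ be a Noetherian local domain dominated by a valuation $\phi$ of $\QF(B)$ with group $\Phi$, and put
$$
H=\bigcap_{\gamma\in\Phi}\cP_\gamma(B)\hat B.
$$
We say that $f\in\hat B$ has \emph{order} $\gamma$ if $f\in\cP_\gamma(B)\hat B\setminus\cP_\gamma^+(B)\hat B$. The module $\cP_\gamma(B)/\cP^+_\gamma(B)$ has finite length, so it is unchanged by completion. Hence $f$ has order $\gamma$ if and only if
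\begin{equation}\label{order}
f\in a+\cP^+_\gamma(B)\hat B\quad\mbox{for some $a\in B$ with }\phi(a)=\gamma.
\end{equation}
It follows that orders add under multiplication. If every element outside $H$ has an order, then $H$ is prime, $H\cap B=(0)$, and the order defines an extension $\hat\phi$ with $S^{\hat B/H}(\hat\phi)=S^B(\phi)$.

\begin{Proposition}\label{PropOrd}
Let $B$ be an excellent Henselian local domain with residue field $k$, dominated by a valuation $\phi$ of $\QF(B)$ of rank $r\ge1$ with residue field $k$. Let $P_i$ be the center of $\nu_i$ on $B$. Suppose that, for $1\le i\le r$, the field $k_i$ is algebraic over $\QF(B/P_i)$ and $\dim B/P_i\le\rr\Phi_i$. Then every element of $\hat B\setminus H$ has an order. If also $\dim B\le\rr\Phi$, then $H=(0)$.
\end{Proposition}

\begin{proof}
The completion of an excellent Henselian local domain is a domain \cite[18.9.2]{EGA}. So the second assertion follows from the first and Abhyankar's inequality for $\hat B/H$. We prove the first by induction on $r$.

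Let $Q_\beta$ and $Q^+_\beta$ be the ideals of $B$ defined by $\nu_1\ge\beta$ and $\nu_1>\beta$. On $B$, the valuation $\nu_1$ takes only finitely many values below any bound, since the rings $B_{P_1}/P_1^NB_{P_1}$ have finite length. Thus $f\notin H$ implies $f\in Q_\beta\hat B\setminus Q^+_\beta\hat B$ for some $\beta$.

Choose $g\in\QF(B)$ with $\nu_1(g)=\beta$. Taking the residue of $a/g$ embeds the finite $B/P_1$-module $N=Q_\beta/Q^+_\beta$ in $k_1$. Since $k_1$ is algebraic over $\QF(B/P_1)$, we can choose $g$ so that $C=(B/P_1)[N]$ is finite over $B/P_1$. Then $C$ is an excellent Henselian local domain with residue field $k$, and $\hat C=C\otimes_B\hat B$. It is dominated by the valuation $\mu$ which $\phi$ induces on $k_1$.

If $r=1$, then $C=k$. If $r>1$, then $C$ and $\mu|\QF(C)$ satisfy the hypotheses of both assertions in rank $r-1$. Indeed, finite extensions of domains preserve dimension, algebraic field extensions preserve the rational ranks of convex subgroups, and $\dim C\le\rr\Phi_1$. In either case every nonzero element of $\hat C$ has an order.

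By flatness, the class $\bar f\in N\otimes\hat B$ is nonzero in $\hat C$. Let $\alpha$ be its order. Flat base change commutes with finite intersections, so $\bar f$ lies in $(N\cap\cP_\alpha(C))\otimes\hat B$ and not in $(N\cap\cP^+_\alpha(C))\otimes\hat B$. The preimages in $Q_\beta$ of these two submodules of $N$ are $\cP_\gamma(B)$ and $\cP^+_\gamma(B)$, where $\gamma=\phi(g)+\alpha$. So $f$ has order $\gamma$.
\end{proof}

\begin{Lemma}\label{LemLarge}
Let $\phi$ be a rational valuation of a function field $K$ with $\delta_i=0$ for all $i\ge2$. There is a finite subset of $V_\phi$ with the following property. If $T$ is an algebraic local ring with quotient field $K$ which contains this subset and is dominated by $\phi$, then the image $B$ of $T^h$ in $V_\phi^h$ satisfies the hypotheses of the first assertion of Proposition \ref{PropOrd}. In particular, $S^{T^h}(\phi)=S^{\hat T/\pp}(\hat\phi)$ for some extension to $\hat T$.
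\end{Lemma}

\begin{proof}
We have $\trdeg_kk_i=\rr\Phi_i$ for $i\ge1$. Choose elements of $V_\phi$ whose values include a basis of each $\Phi_i\otimes\QQ$. Those giving the basis of $\Phi_i\otimes\QQ$ have algebraically independent residues in $k_i$. So the image of $T$ in $k_i$ has dimension $\rr\Phi_i$, and $k_i$ is algebraic over its quotient field. The required conditions pass to $B$, because $\QF(B)$ is algebraic over $K$, and $B/P_i$ is a quotient of the Henselization of this image. The ring $B$ is excellent \cite[18.7.6]{EGA}, and $\hat B$ is a quotient of $\hat T$.
\end{proof}

The next statement is a finiteness criterion in the spirit of \cite{HHS}.

\begin{Proposition}\label{PropNoeth}
Let $\phi|K$ be the valuation of Section \ref{SecVal} in Case H, and suppose that $\delta_i=0$ for $i\ge2$. Then every model $T$ with $\QF(T)$ finite and separable over $K$ is contained in an algebraic model with the same quotient field. Consequently, Proposition \ref{PropNew} 1) holds for all models.
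\end{Proposition}

\begin{proof}
We may assume $T\subset\Omega$. Choose a finitely generated normal $k$-algebra $D\subset V_\phi$ with $\QF(D)=\QF(T)$, containing generators of $m_T$ and the finite set of Lemma \ref{LemLarge} for $\QF(T)$. Let $T'$ be its localization at the center of $\phi$, and enlarge $T$ by adjoining $D$. All residue fields are $k$, so now $m_T=m_{T'}T$, and $\hat T'\to\hat T$ is surjective. If it is also injective, then faithful flatness gives $T\subset\QF(T')\cap\hat T'=T'$, as required.

Since $T'$ is normal, $B=(T')^h$ is a domain and embeds in $V_\phi^h$. Let $f$ be in the kernel of $\hat B=\hat T'\to\hat T$. If $f$ had an order $\gamma$, the element $a$ of (\ref{order}) would map into $\cP^+_\gamma(B)\hat T\cap T^h=\cP^+_\gamma(B)T^h$. This is impossible since $\phi(a)=\gamma$. By Lemma \ref{LemLarge}, $f\in H$. It remains to show that $H=(0)$.

By Lemmas \ref{LemInj} and \ref{LemCont}, $T'\subset W_n\cong O_{\lambda_n}[[U]]$ for some $n$. In Case H, $O_{\lambda_n}$ consists of all series in $\Omega$ supported in a certain submonoid $\Sigma$ of nonnegative elements of $\Phi_\QQ$. Hence $O_{\lambda_n}[[U]]$ is the ring of all series over $k$ with well ordered support in $\NN^q\times\Sigma$, where $\ZZ^q\times\Phi_\QQ$ is ordered lexicographically. Let $v$ be its natural valuation. By Neumann's lemma \cite{Ne}, finitely many such series of positive value can be substituted into any formal power series over $k$. Therefore the inclusion of $T'$ extends to a local homomorphism $\iota:\hat T'\to W_n$.

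The field $K(y^{(n)})=E(y^{(n)})(U)$ is algebraic over $K$, so $v|K$ has rational rank $q+\rr\Phi=d$. Since $v$ dominates $\iota(\hat T')$, this ring has dimension at least $d$. But $\hat T'$ is a domain of dimension $d$, so $\iota$ is injective. On the other hand, every element of $\iota(H)$ has $\phi$-value at least $\gamma$ for all $\gamma\in\Phi$. Thus $\iota(H)=0$ and $H=(0)$.

For the last assertion, apply this to the model $T_1$ of Lemma \ref{LemSep} at the start of the proof of Proposition \ref{PropNew}.
\end{proof}

\section{Proofs of Theorems \ref{ThmH}, \ref{ThmC} and \ref{ThmP}}

\begin{proof}[Proof of Theorems \ref{ThmH} and \ref{ThmC}]
We first treat the local ring of affine $d$-space at the origin. Let $i$ be the least index with $\delta_i>0$, and put $\Delta=\Phi_{i-1}$. Apply Section \ref{SecVal} to the type $(\Delta;\delta_i,\ldots,\delta_r)$, in Case H or Case C respectively. This gives a field $\bar K$, a local ring $\bar T_0$ and a valuation $\bar\phi$.

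The group $\Phi/\Delta$ is free of finite rank. Choose positive $\xi_1,\ldots,\xi_b\in\Phi$ giving a basis of it. Define $\phi$ on $K=\bar K(X_1,\ldots,X_b)$ by
$$
\phi\Bigl(\sum f_\alpha X^\alpha\Bigr)=\min_\alpha\Bigl(\bar\phi(f_\alpha)+\sum_l\alpha_l\xi_l\Bigr).
$$
This valuation has the given type. It dominates $T_0=\bar T_0[X]_{(m_{\bar T_0},X)}$.

Let $T$ be a model of $\phi$, and let $Q$ be the center of $\nu_{i-1}$ on $T$. Then $T/Q$ is a model of $\bar\phi$, algebraic if $T$ is. Since $(T/Q)^h=T^h/QT^h$,
$$
S^T(\phi)\cap\Delta_\QQ=S^{T/Q}(\bar\phi),\qquad
S^{T^h}(\phi)\cap\Delta_\QQ=S^{(T/Q)^h}(\bar\phi).
$$
Theorem \ref{ThmH} for $T_0$ now follows from Propositions \ref{PropNew} and \ref{PropNoeth}. For Theorem \ref{ThmC}, restrict the given extension to the completion of $\bar T_0$. Proposition \ref{PropNew} gives a nonnegative value outside $S^{(T/Q)^h}(\bar\phi)$ which is bounded by an element of $\Delta$. If it were in $S^{T^h}(\phi)$, it would lie in $\Delta_\QQ$ by convexity, contradicting the second equality above.

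For general $R$, a regular system of parameters gives an inclusion $T_0\subset R$ with $T_0^h=R^h$ and $\hat T_0=\hat R$. Extend $\phi$ to $T_0^h$ and restrict it to $\QF(R)$. The value group and residue field do not change. Since $\QF(R)$ is finite over $K$, the $\delta_i$ do not change either, and every model of the new valuation is a model of the old one. Both theorems follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmP}]
Choose $i$ with $\delta_l=0$ for $l\ne i$, taking $i=r$ for the second statement. Then $\omega=\nu_{i-1}$ is an Abhyankar valuation, possibly trivial. Let $\bar\phi$ be the valuation induced by $\phi$ on the function field $\bar K=k_{i-1}$. By Lemma \ref{LemLarge}, for every sufficiently large algebraic local ring $\bar T$ of $\bar K$ dominated by $\bar\phi$, the valuation $\bar\phi$ extends to a quotient domain $D$ of the completion of $\bar T$ with
\begin{equation}\label{barT}
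S^D(\bar\phi)=S^{\bar T^h}(\bar\phi).
\end{equation}
If $i=r$, then $\bar\phi$ has rank one, and this semigroup equals $S^{\bar T}(\bar\phi)$ by \cite[Lemma 1.2]{C} and (\ref{incl}). In the three cases listed in the theorem, $\bar T$ can be taken regular by local uniformization (\cite{Z}, \cite{CP}, \cite{KK}). If $i=1$ we are done. Otherwise we must lift $\bar T$ to $K$.

By \cite[Theorem 1.1]{KK}, $\omega$ dominates a regular algebraic local ring $C$ of $K$, whose dimension $b$ is the rational rank of $\omega$, in which any prescribed finite set of nonzero elements of $V_\omega$ consists of units times monomials in regular parameters $x=(x_1,\ldots,x_b)$. So we may assume that $R\subset C$, that $C$ has residue field $\bar K$, and that the $\omega(x_l)$ are a basis of the value group of $\omega$.

Lift a separating transcendence basis of $\bar K/k$ to $v\subset C$. Write $\hat C=\bar K[[x]]$, with a coefficient field containing $k(v)$. For $f=\sum f_\alpha x^\alpha\in C$,
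\begin{equation}\label{mono}
\phi(f)=\min_\alpha\bigl(\bar\phi(f_\alpha)+\phi(x^\alpha)\bigr).
\end{equation}
Indeed, by faithful flatness $f$ is a finite sum $\sum u_\alpha x^\alpha$ over the monomials of its expansion which are minimal for divisibility, where $u_\alpha\in C$ has residue $f_\alpha$.

Choose a finitely generated $k$-algebra $B\subset C\cap V_\phi$ containing $x$, such that $C$ is a localization of $B$ and the local ring of $B$ at the center of $\phi$ contains $R$. Let $Q$ be the center of $\omega$ on $B$. After adjoining lifts of finitely many elements of $V_{\bar\phi}$, we may assume that the local ring of $B/Q$ at the center of $\bar\phi$ is a ring $\bar T$ as above.

We need a form of Eisenstein's theorem on denominators of algebraic series:
\begin{equation}\label{Eis}
C\subset\bar K+\bigcup_{0\ne a\in\bar T}(x/a)\,\bar T[[x/a]].
\end{equation}
The right side is a local ring, and the directed union is its maximal ideal. Each member of the union is a Henselian ideal in its own power series ring. By Gabber's criterion \cite[Tag 09XI]{St}, an ideal $I$ in the Jacobson radical is Henselian if and only if every polynomial $Y^n(Y-1)+a_nY^n+\cdots+a_0$, with $n\ge 1$ and $a_l\in I$, has a root in $1+I$. So the right side of (\ref{Eis}) is Henselian. It contains $k(v)[x]_{(x)}$, over which $C$ is local \'etale, and it has residue field $\bar K$. Hence it contains $C$.

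By (\ref{Eis}), and since $QC=(x)C$, there is $c\in B\setminus Q$, with residue $\bar c$, such that
$$
cQ\subset(x)B\quad\mbox{and}\quad B\subset\bar T[[x/\bar c]].
$$
Put $x'=x/c^2$ and $X=x/\bar c^2$. Let $T$ be the local ring of $B[x']$ at the center of $\phi$. Then $Q\subset(x')T$, so $T/(x')=\bar T$. As $\dim T=b+\dim\bar T$, the ring $T$ is regular if $\bar T$ is. Moreover $c/\bar c\in1+(X)\bar T[[X]]$, so $x'_l$ is $X_l$ times a unit of $\bar T[[X]]$. We obtain local inclusions
$$
T\subset\bar T[[X]]\subset D[[X]].
$$
The maximal ideal of $T$ generates that of $D[[X]]$, and both rings have residue field $k$. So $D[[X]]=\hat T/\pp$ for a prime $\pp$ with $\pp\cap T=(0)$. Formula (\ref{mono}) defines an extension $\hat\phi$ dominating $D[[X]]$, with semigroup
$$
S^{\hat T/\pp}(\hat\phi)=S^D(\bar\phi)+\sum_l\NN\phi(x'_l).
$$
Since $T^h\to\bar T^h$ is surjective, (\ref{barT}) shows that this semigroup lies in $S^{T^h}(\phi)$. If $i=r$, it lies in $S^T(\phi)$, since $T\to\bar T$ is surjective. The theorem follows from (\ref{incl}).
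\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Since $\sum\delta_i=d-\rr\Phi$, the positive statements follow from Theorem \ref{ThmP}. Suppose that $r\ge2$, and put $\delta=d-\rr\Phi$. If $\delta\ge1$, apply Theorem \ref{ThmH} to $(\Phi;\delta,0,\ldots,0)$. If $\delta\ge2$, apply Theorem \ref{ThmC} to $(\Phi;\delta-1,1,0,\ldots,0)$. These give negative answers by (\ref{incl}), because a ring $T$ dominating $R$ yields local maps $R^h\to T^h$ and $\hat R\to\hat T$.
\end{proof}

\begin{Remark}\label{RemFG}
Let $T$ be a model covered by Theorem \ref{ThmH} which dominates $R$. Then $S^{T^h}(\phi)$ is not a finitely generated $S^T(\phi)$-module. Otherwise, as the two semigroups generate the same group, there would be $g\in T$ with $\phi(g)+S^{T^h}(\phi)\subset S^T(\phi)$. Enlarging $T$ by $g^{-1}\cP_{\phi(g)}(T)$ would give a model whose semigroup contains $S^{R^h}(\phi)$.
\end{Remark}

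\begin{Remark}\label{RemZ}
Consider Case C for the type $(\ZZ^2;1,1)$, with $\Lambda=\ZZ^2$. Here $T_0=k[t,s,x,y]_{(t,s,x,y)}$ and $K\subset k(t,s)((x))$. Questions \ref{Q1} and \ref{Q3} have negative answers, but $S^{T_0^h}(\phi)=S^{T_0}(\phi)$.

To see this, let $Q_\beta\subset T_0$ be the ideal defined by $\nu\ge\beta$, and let $B=k[t,s]_{(t,s)}$. Since $Q_\beta/Q_{\beta+1}$ embeds in $\QF(B)$, flatness shows that $Q_\beta T_0^h/Q_{\beta+1}T_0^h$ embeds in $\QF(B^h)$. So an element $g\in T_0^h$ with $\nu(g)=\beta$ has the form $\sum g_lb_l$, with $g_l\in Q_\beta$ and $b_l\in T_0^h$. Replacing the $b_l$ by sufficiently close $m_{T_0}$-adic approximations in $T_0$ does not change $\phi(g)$.

For this valuation, the word ``algebraic'' cannot be omitted from the conclusion of Theorem \ref{ThmC} in characteristic zero. The ring $V=k(t,s)\cap k[[t]]$ is then an excellent discrete valuation ring. If $T$ is the local ring of $V[x,y]$ at the center of $\phi$, then Proposition \ref{PropOrd} applies to $T^h$. Restricting the resulting extension to $\hat T_0$ gives a semigroup contained in $S^{T^h}(\phi)$.
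\end{Remark}

\end{document}
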